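\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\es}[2]{\begin{equation}\label{#1}\begin{split}#2\end{split}\end{equation}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\dDisc}{dDisc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{An Analytic M-theory Archipelago}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive closed-form upper and lower bounds on the OPE coefficients of all semishort $(A,+)$ and $(A,2)$ multiplets in the stress tensor four-point function of a 3d $\cN=8$ SCFT. The bounds hold at every spin and at finite central charge. The lower bound is the value given by tree-level supergravity. The upper bound exceeds it by an explicit multiple of one number that supersymmetric localization computes. For the theory on $N$ M2-branes this gives an island for every $N$ and every spin $\ell$, of relative width $O(N^{-5/2}/(\ell+2))$. At $N=50$ and $N=100$ our intervals are about two and seven times narrower than the numerical ones of Agmon, Chester and Pufu. The same argument applies to the mixed correlators $\langle S_2S_2S_pS_p\rangle$ and bounds the products of OPE coefficients $\lambda_{22\cM}\lambda_{pp\cM}$ from both sides. The main tool is an integral representation of the long superconformal blocks, which shows that their double discontinuity on the lightcone is positive and monotonic.
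\end{abstract}

\tableofcontents

\section{Introduction and summary}

The numerical conformal bootstrap \cite{RRTV} can confine the data of a strongly coupled CFT to small islands \cite{KPS,KPSV}. Agmon, Chester and Pufu \cite{Arch} found such islands for ABJM$^{\rm int}_{N,1}$, the interacting sector of the 3d $\cN=8$ theory on $N$ M2-branes \cite{ABJM}. They studied correlators of the half-BPS scalars $S_p$, which have dimension $p/2$ and transform in the $[00p0]$ of $\mathfrak{so}(8)_R$. The operator $S_2$ is the bottom of the stress tensor multiplet. After fixing the short OPE coefficients by localization \cite{CLPY2,DPY,Solving}, they bounded two semishort coefficients in $\langle2222\rangle$ for six values of $N\leq100$, and ten in the mixed system of $S_2$ and $S_3$ for $N=3,4$. They observed that the islands shrink as $N$ and the spin grow.

Later work has extended this picture. Alday, Chester and Raj \cite{ACR2} used \cite{GA} to obtain the short data of the mixed system to all orders in $1/N$. Alday and Chester \cite{Pure} found that the general numerical lower bounds follow one-loop pure AdS$_4$ supergravity at large central charge $c_T$. Chester, Dempsey and Pufu \cite{CDP} added an integral constraint from localization and obtained much smaller islands for the two semishort multiplets of spins $0$ and $1$. All these bounds are numerical, and each covers a few spins and finitely many theories. As far as we know, no bound was available that controls all spins, or the rate at which the islands shrink.

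In this paper we derive such bounds. The OPE $S_2\times S_2$ contains a sequence of protected multiplets of twist two, which we label by $J\geq0$:
\es{MJ}{
\cM_0=(B,+)^{[0040]}_{2,0}\,,\quad \cM_1=(B,2)^{[0200]}_{2,0}\,,\quad
\cM_{\ell+2}=\begin{cases}(A,+)^{[0020]}_{\ell+2,\ell}&\ell\text{ even}\,,\\ (A,2)^{[0100]}_{\ell+2,\ell}&\ell\text{ odd}\,.\end{cases}
}
Let $\bar\lambda_J^2=\sum\lambda_{22\cM_J}\lambda_{pp\cM_J}$, summed over degenerate copies. For $p=2$ this is the usual squared OPE coefficient. We normalize it by its value in the generalized free field theory (GFFT) for $\langle2222\rangle$:
\es{cJ}{
c_J\equiv\gamma_J\,\frac{\bar\lambda_J^2}{\lambda^2_{J,\rm GFFT}}\,,\qquad
\gamma_J=2\ \ (J\text{ even})\,,\qquad \gamma_J=\frac{4J(J+1)}{(2J+1)^2}\ \ (J\text{ odd})\,.
}
Let $d_J=c_J-c_J^{\rm tree}$, where $c_J^{\rm tree}$ is the explicit function, linear in $1/c_T$, given in \eqref{tree}. Our main result is that in any unitary 3d $\cN=8$ SCFT
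\es{main}{
\boxed{\ 0\leq d_J\leq r_J\,d_0\quad(J\text{ even})\,,\qquad 0\leq d_J\leq 2r_J\,d_1\quad(J\text{ odd})\ }
}
with the universal constants
\es{rJ}{
r_J=\frac9{16}\int_0^1\frac{dx}{\sqrt x}\,(1-x)\,Q_J\!\left(\frac{1+x}{1-x}\right)<\frac{9\pi}{32J}\,.
}
Here $Q_J$ is the Legendre function of the second kind. For $p>2$ we require that no $S_{p-2}$ appear in $S_2\times S_p$, which for $p=3$ means that there is no free sector. We use only unitarity, crossing, OPE convergence and superconformal symmetry. We assume no gap in the spectrum, no Regge behavior and no large $N$ expansion.

Localization computes $c_T$, $d_0$ and $d_1$, so \eqref{main} has the following consequences.
\begin{enumerate}
\item For ABJM$^{\rm int}_{N,1}$ there is an island for every $N$ and every spin, with relative width $O(N^{-5/2}/J)$. This proves that the single correlator islands of \cite{Arch} shrink to points, and bounds the rate.
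\item For $N=50$ and $100$, our intervals are narrower than those of \cite{Arch} by factors of about $2$ and $7$. To our knowledge those were the best bounds on the spin 2 multiplet.
\item Tree-level supergravity is an exact lower bound at finite $c_T$ on every coefficient in \eqref{MJ}. For $p=2$ this bound is optimal at order $1/c_T$.
\item We obtain two-sided bounds on $\lambda_{22\cM}\lambda_{33\cM}$, which the algorithm of \cite{Arch} could not constrain, and on the analogous products for all $p$.
\end{enumerate}
There are also things that we do not improve. For $N\leq20$ the numerical islands of \cite{Arch} remain smaller than ours. The same is true of the islands of \cite{CDP} for spins $0$ and $1$, which use an input that we do not. We also do not bound the semishort multiplets that appear only in $S_2\times S_3$ or $S_3\times S_3$.

Our method builds on the Lorentzian inversion formula \cite{CH} and on the idea of positive dispersive sum rules \cite{CMRS}. Inversion formulae for the multiplets \eqref{MJ} were written in \cite{ACR1,ACR2,Pure} and used there at one loop. Lemos, van Rees and Zhao \cite{LvRZ} showed in six dimensions that supersymmetry extends inversion down to the short multiplets. Dolan, Gallot and Sokatchev \cite{DGS} solved the 3d Ward identities with a non-local operator, and the associated superblocks were studied in \cite{AH,Woolley}. The new step here is to write that operator as an integral against a positive measure and to deduce the sign and monotonicity of the long multiplet contribution. We also prove that the sum rules converge down to $J=0$.

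In Section~\ref{four} we describe the twist-two sector and the crossed channel superblocks. Section~\ref{sum} derives the sum rules and their positivity. Section~\ref{bounds} proves \eqref{main} and applies it to ABJM theory, and Section~\ref{disc} discusses open problems. The Appendices contain the proofs of two technical statements and the integrals that we need.

\section{Four-point functions of $S_2$ and $S_p$}
\label{four}

\subsection{Setup}

We use the conventions of \cite{Arch}, in which the free theory has $c_T=16$. With null polarizations $Y_i$ and $g_{ij}=Y_i\cdot Y_j/|\vec x_{ij}|$, write
\es{corr}{
\langle S_2S_2S_pS_p\rangle=g_{12}^2\,g_{34}^p\,\cG\,,\qquad
\langle S_pS_2S_2S_p\rangle=g_{12}^2\,g_{34}^2\,g_{14}^{p-2}\,\cH\,.
}
The usual cross ratios are $U=z\bar z$, $V=(1-z)(1-\bar z)$, $\sigma=\alpha\bar\alpha$ and $\tau=(1-\alpha)(1-\bar\alpha)$. Both $\cG$ and $\cH$ are symmetric in $z,\bar z$, and are symmetric polynomials of degree two in each of $\alpha,\bar\alpha$. Both obey the Ward identity \cite{DGS}
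\es{ward}{
\left(z\partial_z-\tfrac12\alpha\partial_\alpha\right)\cG\,\big|_{\alpha=1/z}=0\,,
}
and so does each of their superblocks. Exchanging operators $1$ and $3$ gives
\es{cross}{
\cG(z,\bar z;\alpha,\bar\alpha)=\frac UV\sum_{i,j=0}^2H_{ij}(x,\bar x)\,(\alpha-1)^{2-i}(\bar\alpha-1)^{2-j}\,,\qquad x=1-\bar z\,,\quad\bar x=1-z\,,
}
where the $H_{ij}$ are defined by $\cH=\sum H_{ij}\,(\alpha-1)^i(\bar\alpha-1)^j$.

The superblock expansion of $\cH(x,\bar x;\alpha,\bar\alpha)$ runs over multiplets in $S_p\times S_2$. Let $\kappa=(p-2)/2$, and assign to a superconformal primary the reduced twist $\nu=\Delta-\ell-\kappa$. The Ward identities fix each superblock and do not mix powers of $x$ that differ by a non-integer. Each superblock is therefore $(x\bar x)^{\nu/2}$ times a power series in $x,\bar x$. The selection rules \cite{FS,Arch} allow:
\begin{enumerate}
\item[(i)] the identity, if $p=2$;
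\item[(ii)] the multiplet of $S_p$ itself, with $\nu=1$;
\item[(iii)] short and semishort multiplets with $\nu=2$;
\item[(iv)] long multiplets in $[0,0,p-2,0]$ with $\nu>1$, and their limits at the unitarity bound $\nu=1$.
\end{enumerate}
The multiplet of $S_{p-2}$ is absent for $p>2$ by assumption. Other $B$-type multiplets of dimension $p/2$ are absent because their coupling to $S_p$ and the stress tensor multiplet is a matrix element of a conserved charge.

\subsection{The twist-two sector}

Let $A_{22},A_{21},A_{20}$ be the $[0040]$, $[0120]$, $[0200]$ components of $\cG$. With the harmonics of \cite{Arch}, the coefficient of $\alpha^2$ in $\cG$ is $\sum_mA_{2m}P_m(2\bar\alpha-1)$, where the $P_m$ are Legendre polynomials. The lowest twist in these channels is two, so $A_{2m}\to z f_m$ as $z\to0$. A twist-two primary of spin $J$ contributes to $f_m$ a multiple of $Q_J(\xi)$, where
\es{xi}{
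\xi=\frac2{\bar z}-1=\frac{1+x}{1-x}=\coth\frac y2\,,\qquad x=e^{-y}\,.
}
We define $F_+=6f_2$ and $F_-=-2f_1$. By Bose symmetry and \eqref{cross},
\es{Fpm}{
F_+&=2\sum_{J\text{ even}}(2J+1)a_JQ_J(\xi)=\frac{1-x}{x}\,H_{00}(x,1)\,,\\
F_-&=2\sum_{J\text{ odd}}(2J+1)a_JQ_J(\xi)=\frac{1-x}{x}\,\big[H_{00}(x,1)-H_{10}(x,1)\big]\,.
}
These equations define the $a_J$. The sums converge for $|\im y|<\pi$, and $F_\pm(-y)=\mp F_\pm(y)$.

Only the multiplets $\cM_J$ contain twist-two primaries in these channels \cite{CLPY1}. For odd $J$, the multiplet $\cM_J$ contributes nothing to $f_2$ and only spin $J$ to $f_1$. For even $J$ it contributes spin $J$ to $f_2$ and $f_0$, and spins $J\pm1$ to $f_1$. The Ward identity in $\bar z$ reads
\es{ward2}{
\tfrac32\xi(\xi f_2)'-\tfrac12f_2'+\xi f_1'+\tfrac12f_1+f_0'=0\,,
}
where primes denote $\partial_\xi$. For $J\geq1$ we have $(2J+1)Q_J=Q'_{J+1}-Q'_{J-1}$ and $(2J+1)\xi Q_J'=JQ'_{J+1}+(J+1)Q'_{J-1}$, while $(\xi Q_0)'=Q_1'$. Setting $f_2=Q_J$ and cancelling $Q'_{J\pm2}$ in \eqref{ward2} then gives
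\es{f1}{
f_1=-\frac{3}{2J+1}\left[\frac{J^2}{2J-1}Q_{J-1}+\frac{(J+1)^2}{2J+3}Q_{J+1}\right].
}
Subtracting these descendants from $F_-$, we find
\es{ca}{
c_J=a_J\ \ (J\text{ even})\,,\qquad c_J=a_J-\frac{J^2a_{J-1}+(J+1)^2a_{J+1}}{(2J+1)^2}\ \ (J\text{ odd})\,.
}
The normalization agrees with \eqref{cJ}, because the GFFT has $F_+=2\sinh y$ and $F_-=2\cosh y-2$, so that $a_J=2$ for all $J$. The GFFT values in \cite{Solving} give
\es{norm}{
\bar\lambda_0^2=\tfrac83c_0\,,\quad\bar\lambda_1^2=12c_1\,,\quad\bar\lambda_2^2=\tfrac{32}9c_2\,,\quad\bar\lambda_3^2=\tfrac{448}{45}c_3\,,\quad\bar\lambda_4^2=\tfrac{8192}{1225}c_4\,.
}
As a check, the free theory with $p=2$ has $a_J=2+4P_J(0)^2$. This yields $\bar\lambda_J^2=16,\,0,\,\frac{32}3,\,\frac{128}{21},\,\frac{20992}{1225}$ for $J=0,\dots,4$, in agreement with \cite{Solving}.

\subsection{Crossed channel superblocks}

The multiplet of $S_p$ contributes
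\es{HT}{
\cH_{S_p}=\frac{32p^2}{c_T}\sqrt{x\bar x}\ E_p\!\left[\frac{(\alpha-t)(\bar\alpha-t)}{\sqrt{(1-tx)(1-t\bar x)}}\right],
}
where $E_p$ is the average over $t\in(0,1)$ with probability density proportional to $t^{-1/2}(1-t)^{(p-3)/2}$. Indeed, \eqref{HT} obeys \eqref{ward} for each $t$. Its $\alpha\bar\alpha$ coefficient is proportional to $\sqrt{x\bar x}\,{}_2F_1(\frac12,\frac12;\frac p2;\bar x)$ as $x\to0$, which matches the conformal block of the primary $S_p$. Appendix~\ref{appWard} shows that these two properties determine the superblock. The prefactor is proportional to $1/c_T$. It is fixed by the free theory, where Wick contractions give $\cH\supset2p(p-1)\sqrt U\sigma+2p\sqrt{U/V}\,\tau$.

For the long multiplets we introduce $2\times2$ matrices that depend on a point $u$ of the unit disk:
\es{W}{
X={\rm diag}(x,\bar x)\,,\qquad B=1-uu^T\,,\qquad W=X^{1/2}BX^{1/2}\,.
}
With $e_\phi=(\cos\phi,\sin\phi)$, Laplace's integral for $P_k$ gives the zonal polynomials
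\es{Z}{
Z_k(W)\equiv\int_0^{2\pi}\frac{d\phi}{2\pi}\,(e_\phi^TWe_\phi)^k=(\det W)^{k/2}P_k\!\left(\frac{\tr W}{2\sqrt{\det W}}\right).
}
We claim that a long multiplet with $\nu>1$, including its OPE coefficient, contributes
\es{Hlong}{
\cH_{\rm long}&=(x\bar x)^{3/2}\int_{|u|<1}d^2u\ \det(1-\alpha W)\det(1-\bar\alpha W)\,h(W)\,,\\
h(W)&=\sum_{n,k\geq0}h_{nk}\,(\det W)^{\frac{\nu-3}2+n}Z_k(W)\,,\qquad h_{nk}\geq0\,.
}
The integral is a convolution with a Riesz distribution on the cone of positive matrices. At the exponent relevant to three dimensions, this distribution is a positive measure on rank one matrices \cite{FK}.

To prove \eqref{Hlong}, consider the $\alpha^2\bar\alpha^2$ coefficient of the superblock. It comes from the single primary of dimension $\Delta+4$ and spin $\ell$ in $[0,0,p+2,0]$. The ordering $\langle S_pS_2S_2S_p\rangle$ is reflection positive, so this coefficient is a sum of terms $(x\bar x)^{\nu/2+2+n}Z_k(X)$ with non-negative weights \cite{HR}. By the product formula for Legendre polynomials, the average of $Z_k(W)$ over the direction of $u$ is $Z_k(X)Z_k(B)$. A term $h=(\det W)^aZ_k(W)$ in \eqref{Hlong} thus has $\alpha^2\bar\alpha^2$ coefficient
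\es{top}{
(x\bar x)^{a+7/2}Z_k(X)\int_{|u|<1}d^2u\,(1-|u|^2)^{a+2}Z_k(B)\,.
}
The last integral is positive. We can therefore match the $\alpha^2\bar\alpha^2$ coefficient with $h_{nk}\geq0$ and $a=\frac{\nu-3}2+n>-1$. The series for the other coefficients converge too: $Z_k(B)$ decreases with $|u|$, so replacing $a+2$ by $a$ in the integral in \eqref{top} costs at most a factor $\frac{a+3}{a+1}$. Appendix~\ref{appWard} shows that \eqref{Hlong} obeys the Ward identities, and that the $\alpha^2\bar\alpha^2$ coefficient determines the solution. This proves the claim.

We will use one further property. The matrix $W$ has the same eigenvalues as $B^{1/2}XB^{1/2}$, so by \eqref{Z} the function $Z_k(W)$ is a polynomial in $x,\bar x$ with non-negative coefficients. Also $\det W=x\bar x(1-|u|^2)$ and $\nu>1$. It follows that
\es{xh}{
x\,h(W)\ \text{ is non-negative and non-decreasing in }x\,.
}

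\section{Sum rules for the twist-two sector}
\label{sum}

\subsection{Inversion down to $J=0$}

In Appendix~\ref{appRegge} we derive the following facts from unitarity and the Ward identities.
\begin{enumerate}
\item[(a)] $H_{00}$ and $H_{10}$ converge as $\bar x\to1$, locally uniformly in the $y$-plane cut along $(-\infty,0]+2\pi i\mathbb Z$.
\item[(b)] As $\re y\to\infty$ with $|\im y|\leq2\pi$, we have $F_\pm=\delta_{p,2}\,e^y+O(y\,e^{y/2})$.
\item[(c)] At a small distance $\epsilon$ from $y=\pm2\pi i$, within $\re y\geq0$ and $|\im y|\leq2\pi$, we have $F_+=O(\epsilon^{1/4})$ and $F_-=O(\epsilon^{-1/2})$.
\end{enumerate}
By (a), the relation $F_\pm(-y)=\mp F_\pm(y)$ extends to $|\im y|<2\pi$.

Fix $J$. Let $F$ be $F_+$ for even $J$ and $F_-$ for odd $J$, with the GFFT function subtracted if $p=2$. The function $q(y)=Q_J(\coth\frac y2)$ is meromorphic and $O(y^{J+1})$ at the origin. It obeys $q(y\pm2\pi i)=q(y)\pm i\pi P_J(\xi)$ and has the same parity as $F$. We integrate
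\es{omega}{
\omega_\pm=\frac{F(y)\,q(y\mp2\pi i)}{2\sinh^2(y/2)}\,dy
}
around the half-strips $\re y>0$, $0<\pm\im y<2\pi$, with the real axis oriented to the right in both, and add the results.

Infinity does not contribute, by (b). The corners $\pm2\pi i$ do not contribute, because the integrand there is $O(\epsilon^{J-1}F)=O(\epsilon^{-3/4})$ by (c). The two segments of the imaginary axis cancel under $y\to-y$. The horizontal edges give $2\int_1^\infty d\xi\,Q_J\dDisc F$, where
\es{dDisc}{
\dDisc F(y)=F(y)-\tfrac12F(y+2\pi i)-\tfrac12F(y-2\pi i)\,.
}
This must equal the contribution of the two small arcs at the origin. Since $FP_J$ is odd in $y$, those arcs give half of a residue:
\es{res}{
2\int_1^\infty d\xi\,Q_J\dDisc F=\pi^2\,\underset{y=0}{\rm Res}\,\frac{F\,P_J(\xi)}{2\sinh^2(y/2)}\,.
}
Using \eqref{Fpm} and $\oint\frac{d\xi}{2\pi i}P_JQ_{J'}=\frac{\delta_{JJ'}}{2J+1}$, we obtain for all $J\geq0$
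\es{inv}{
a_J=2\delta_{p,2}+\frac1{\pi^2}\int_1^\infty d\xi\ Q_J(\xi)\,\dDisc F_\pm\,,\qquad\pm=(-1)^J\,.
}
This has the form of the usual collinear inversion formula \cite{CH,ACR1}. What matters for us is that it holds at finite $c_T$ for $J=0$ and $J=1$, where localization determines the left side.

\subsection{Positivity of the double discontinuity}

For $\bar x<1$ the superblock expansion of $\cH$ converges absolutely, and $\dDisc$ multiplies each term by $2\sin^2(\pi\nu/2)$. The multiplets (i) and (iii) drop out. Inserting \eqref{HT} into \eqref{inv} gives
\es{tree}{
a_J^{\rm tree}=2\delta_{p,2}+\frac{t_J}{c_T}\,,\qquad
t_J=\frac{128p^2}{\pi^2}\int_0^1\frac{dx\,Q_J(\xi)}{\sqrt x\,(1-x)}\,E_p\!\left[\varphi_J(t)\sqrt{\frac{1-t}{1-tx}}\,\right],
}
where $\varphi_J=1-t$ for even $J$ and $\varphi_J=-t$ for odd $J$. We define $c_J^{\rm tree}$ by inserting $a_J^{\rm tree}$ into \eqref{ca}.

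We parameterize the contribution of the multiplets (iv) by two functions $\mu$ and $\tilde\mu$:
\es{mu}{
\dDisc H_{00}\big|_{\rm long}&=\sqrt x\,(1-x)^2\,\mu\,,\\
\dDisc(H_{00}-H_{10})\big|_{\rm long}&=\sqrt x\,(1-x)^2\left(\tilde\mu+\tfrac12\xi\mu\right).
}
Let $\Pi=\det(1-W)$. The derivative of $\det(1-\alpha W)$ at $\alpha=1$ is $\Pi+\det W-1$. The two lines of \eqref{mu} thus come from inserting $\Pi^2$ and $\Pi\,(1-\det W)$ in place of the determinants in \eqref{Hlong}. Using $\frac12(\xi+1)=\frac1{1-x}$, we find
\es{muint}{
\mu&=\sum_{\rm long}2\sin^2\!\frac{\pi\nu}2\ \bar x^{3/2}\int d^2u\ K^2\,xh\,,\\
\tilde\mu-\tfrac12\mu&=\sum_{\rm long}2\sin^2\!\frac{\pi\nu}2\ \bar x^{3/2}\int d^2u\ KL\,xh\,,
}
with
\es{KL}{
K&\equiv\frac{\Pi}{1-x}=\bar xu_2^2+(1-\bar x)\left(1+\frac{x\,u_1^2}{1-x}\right),\\
L&\equiv\frac{1-\det W-K}{1-x}=\bar x(1-u_2^2)+u_1^2\left(\frac{x\bar x}{1-x}-\frac{x(1-\bar x)}{(1-x)^2}\right).
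}
The function $K$ is non-negative and non-decreasing in $x$. So is $L$ wherever $\bar x(1-x)\geq2(1-\bar x)$, and this covers any compact range of $x$ once $\bar x$ is close to $1$. By \eqref{xh}, every term in \eqref{muint} is then non-negative and non-decreasing. Both properties survive limits. They therefore hold for multiplets at $\nu=1$, whose superblocks are limits of long ones, and by (a) they hold for the full sums at $\bar x=1$. We never exchange the sum with the limit $\bar x\to1$.

We conclude that at $\bar x=1$
\es{pos}{
\mu\text{ and }\tilde\mu\text{ are non-decreasing on }(0,1)\,,\qquad\tilde\mu\geq\tfrac12\mu\geq0\,.
}

\section{Analytic bootstrap}
\label{bounds}

\subsection{Bounds for general $\cN=8$ SCFTs}

For all integers $J\geq0$ define
\es{muJ}{
\mu_J=\frac2{\pi^2}\int_0^1\frac{dx}{\sqrt x}\,(1-x)\,Q_J(\xi)\,\mu(x)\,,
}
and define $\tilde\mu_J$ in the same way for $J\geq1$. We combine \eqref{ca}, \eqref{inv} and \eqref{mu} with $(2J+1)\xi Q_J=(J+1)Q_{J+1}+JQ_{J-1}$ and get
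\es{dJ}{
d_J=\mu_J\ \ (J\text{ even})\,,\qquad d_J=\tilde\mu_J+\frac{J\mu_{J-1}-(J+1)\mu_{J+1}}{2(2J+1)^2}\ \ (J\text{ odd})\,.
}

We need two properties of the $Q_J$. The first is Heine's formula
\es{Heine}{
Q_J(\xi)=\int_0^\infty d\theta\,\big(\xi+\sqrt{\xi^2-1}\cosh\theta\big)^{-J-1}\,.
}
It shows that $\mu_J$ and $r_J$ are non-negative, non-increasing and log-convex in $J$.

The second is that $Q_{J+1}/Q_J$ decreases with $\xi$, and hence with $x$. Indeed, by Legendre's equation $(\xi^2-1)(Q_{J+1}'Q_J-Q_J'Q_{J+1})$ has derivative $2(J+1)Q_JQ_{J+1}>0$. It vanishes at infinity, so it is negative. Up to a $J$-independent constant, $\mu_J/r_J$ is the average of $\mu$ in the probability measure proportional to $x^{-1/2}(1-x)Q_J\,dx$. Raising $J$ multiplies this measure by a decreasing function. Chebyshev's integral inequality and \eqref{pos} then give
\es{chain}{
\frac{\mu_{J+1}}{r_{J+1}}\leq\frac{\mu_J}{r_J}\,,\qquad\frac{\tilde\mu_{J+1}}{r_{J+1}}\leq\frac{\tilde\mu_J}{r_J}\,.
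}
The first few constants, computed in Appendix~\ref{appInt}, are
\es{rvals}{
r_0=1\,,\qquad r_1=\tfrac12\,,\qquad r_2&=\tfrac{27\pi^2}{32}-8\approx0.32748\,,\\
r_3=28-\tfrac{45\pi^2}{16}\approx0.24174\,,\qquad r_4&=\tfrac{1665\pi^2}{256}-64\approx0.19098\,.
}
For even $J$ this proves \eqref{main}, in the stronger form
\es{even}{
d_0\geq\frac{d_2}{r_2}\geq\frac{d_4}{r_4}\geq\dots\geq0\,,\qquad d_J^2\leq d_{J-2}\,d_{J+2}\,.
}

For odd $J$ we have $\tilde\mu_J\geq\frac12\mu_J\geq\frac12\mu_{J+1}$, so \eqref{dJ} gives $d_J\geq0$. From \eqref{chain} we also have $\tilde\mu_J\leq2r_J\tilde\mu_1$, and hence
\es{odd}{
2r_Jd_1-d_J\geq\frac{r_J(\mu_0-2\mu_2)}9-\frac{J\mu_{J-1}-(J+1)\mu_{J+1}}{2(2J+1)^2}\,.
}
The first fraction is at least $r_J\mu_0/27$, because $r_2<\frac13$. For $J\geq5$, log-convexity gives $r_{J-1}/r_J\leq r_2/r_3<\frac32$. The second fraction is then at most $\frac5{242}\cdot\frac32\,r_J\mu_0\leq r_J\mu_0/27$. For $J=3$ we use $\mu_0\mu_4\geq\mu_2^2$ and $3v-4v^2\leq\frac9{16}$, which bound the second fraction by $\frac9{1568}\mu_0\leq r_3\mu_0/27$. The right side of \eqref{odd} is therefore non-negative for all odd $J\geq3$. This completes the proof of \eqref{main}.

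\subsection{Single correlator bounds for ABJM$^{\rm int}_{N,1}$ at all $N$}

For $p=2$ the integrals $t_J$ are given in \eqref{tvals}. The $J=0$ case of \eqref{main} says that
\es{deltaB}{
\delta_B\equiv\lambda^2_{(B,+)}-\frac{16}3-\frac{1024(\pi^2+3)}{9\pi^2c_T}\geq0\,.
}
The 1d crossing relation $\lambda^2_{(B,2)}=5\lambda^2_{(B,+)}-16-1024/c_T$ of \cite{CLPY2} is also obeyed by the tree values. Thus $d_0=\frac38\delta_B$ and $d_1=\frac5{12}\delta_B$, and the single number $\delta_B$ controls all spins. Labeling the semishort multiplets by their spin, the first three islands are
\es{first}{
0&\leq\lambda^2_{(A,+)_0}-\frac{64}9-\frac{10240(21-2\pi^2)}{27\pi^2c_T}\leq0.43664\,\delta_B\,,\\
0&\leq\lambda^2_{(A,2)_1}-\frac{1024}{105}+\frac{16384(48\pi^2-455)}{315\pi^2c_T}\leq2.0056\,\delta_B\,,\\
0&\leq\lambda^2_{(A,+)_2}-\frac{16384}{1225}-\frac{131072(4543-456\pi^2)}{11025\pi^2c_T}\leq0.47894\,\delta_B\,.
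}
The $1/c_T$ terms in \eqref{deltaB} and in the first two lines agree with the supergravity results \cite{Zhou,Chester} as collected in \cite{CDP}. The constants on the right cannot be improved much. The free theory has $d_2/d_0\approx0.2838$, which is $87\%$ of $r_2$.

Let $\cF(m)$ be the sphere free energy deformed by one mass. At $m=0$ it obeys \cite{Solving,CDP}
\es{loc}{
c_T=\frac{64}{\pi^2}\cF''\,,\qquad-\frac{2^{13}}{\pi^4c_T^2}\cF''''=\frac12\lambda^2_{(B,+)}+\frac18\lambda^2_{(B,2)}-4\,.
}
Together with the 1d crossing relation, this gives
\es{deltaF}{
\delta_B=-\frac{2^{16}}{9\pi^4c_T^2}\left(\cF''''+3\cF''\right).
}
In particular, \eqref{deltaB} is the inequality $\cF''''+3\cF''\leq0$. Equations \eqref{main} and \eqref{deltaF} are exact at every $N$.

Up to exponentially small terms in $N$, the partition function of ABJM$_{N,1}$ is \cite{MP,Nosaka}
\es{Airy}{
Z&\propto e^{\frac14[\mathcal A(1+im)+\mathcal A(1-im)]}\,C^{-1/3}{\rm Ai}\!\left[C^{-1/3}\left(N+\frac18-\frac1{2(1+m^2)}\right)\right],\\
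C&=\frac2{\pi^2(1+m^2)}\,,\qquad\mathcal A''(1)=\frac16+\frac{\pi^2}{32}\,,\qquad\mathcal A''''(1)=1+\frac{4\pi^2}5-\frac{\pi^4}{32}\,,
}
where the derivatives of the constant map function $\mathcal A$ are from \cite{Solving}. We divide by the free factor $1/\cosh\frac{\pi m}2$ and expand in $\hat N=N-\frac38$. Up to $O(\hat N^{-3/2})$,
\es{expand}{
c_T&=\frac{64\sqrt2}{3\pi}\left(\hat N^{3/2}+\frac32\hat N^{1/2}\right)-15-\frac{80}{3\pi^2}+\frac{16}{\pi^2\hat N}\,,\\
-\cF''''-3\cF''&=\frac{3\pi}{\sqrt2}\left(\hat N^{1/2}-\frac12\hat N^{-1/2}\right)-\frac{400-353\pi^2+45\pi^4}{320}+\frac9{4\hat N}\,.
}
It follows that
\es{rate}{
\delta_B=\frac{12\sqrt2}{\pi}\,N^{-5/2}+O(N^{-3})\,.
}
By \eqref{rJ}, the island for $\cM_J$ has width $O(N^{-5/2}/J)$ relative to the GFFT value, uniformly in $J$. Since $\delta_B=O(c_T^{-5/3})$, ABJM theory saturates all the lower bounds at order $1/c_T$. Their $1/c_T$ coefficients are therefore optimal.

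\begin{table}[t]
\centering\small
\begin{tabular}{|r|r|c|c|c|c|}
\hline
$N$&$c_T$&$\delta_B$&$\ell$&This work&Numerical bounds of \cite{Arch}\\ \hline\hline
20&881.10&$2.390\times10^{-3}$&0&7.16609 -- 7.16715&7.16636 -- 7.16710\\
&&&2&13.43274 -- 13.43389&13.43291 -- 13.43376\\ \hline
50&3440.99&$2.681\times10^{-4}$&0&7.125190 -- 7.125309&7.12520 -- 7.12545\\
&&&2&13.389557 -- 13.389687&13.38957 -- 13.38981\\ \hline
100&9675.50&$4.963\times10^{-5}$&0&7.116118 -- 7.116141&7.11611 -- 7.11628\\
&&&2&13.379980 -- 13.380004&13.37998 -- 13.38014\\ \hline
1000&303952&$1.671\times10^{-7}$&0&7.11127050 -- 7.11127058&not computed\\
&&&2&13.37486214 -- 13.37486223&not computed\\ \hline
\end{tabular}
\caption{Bounds on $\lambda^2_{(A,+)_\ell}$ in ABJM$^{\rm int}_{N,1}$, obtained by evaluating \eqref{first} with \eqref{deltaF} and \eqref{expand}. The $\ell=0$ entries for $N=50$ and $N=100$ appear to be interchanged in the table of \cite{Arch}, and we have put them in monotonic order.}
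\label{tab}
\end{table}

Table~\ref{tab} compares \eqref{first} with \cite{Arch}. At $N=20$ our intervals contain the numerical ones and are only about $1.4$ times wider, which is a sensitive check of both ends. At $N=50$ and $N=100$ our upper bounds are stronger.

The chain \eqref{even} also turns any upper bound on one $(A,+)$ coefficient into bounds at all higher spins. For example, $d_J\leq(r_J/r_2)\,d_2$ extends the spin 0 upper bounds of \cite{CDP} to the whole tower without further numerics.

\subsection{Mixed correlator bounds}

For $p=3$, the inputs $d_0$ and $d_1$ are known from \cite{Arch} for $N=3,4$. They were obtained to all orders in $1/N$ in \cite{ACR2}, using the partly conjectural results of \cite{GA}. Equation \eqref{main} converts them into islands for $\sum\lambda_{22\cM}\lambda_{33\cM}$ at every spin.

As an example, take $N=4$. The data of \cite{Arch} give $c_T=76.3953$, $\bar\lambda_0^2=6.33308$ and $\bar\lambda_1^2=-8.42071$. The series \eqref{tseries} gives
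\es{t3}{
(t_0,\dots,t_4)\approx(172.92,\ -23.37,\ 42.53,\ -10.23,\ 23.88)\,.
}
We find $d_0\approx0.111$ and $d_1\approx0.103$. Both are positive, as \eqref{main} requires. The lowest two islands are
\es{mixed}{
1.97\leq\sum\lambda_{22(A,+)_0}\lambda_{33(A,+)_0}\leq2.11\,,\qquad-3.37\leq\sum\lambda_{22(A,2)_1}\lambda_{33(A,2)_1}\leq-2.87\,.
}

\section{Discussion}
\label{disc}

We have shown that the twist-two protected OPE coefficients in $\langle S_2S_2S_pS_p\rangle$ exceed their tree values by an amount that the two short coefficients control. For ABJM theory this gives islands at all $N$ and all spins. It also shows, without assuming a bulk dual, that the semishort coefficients in $\langle2222\rangle$ take their supergravity values up to $O(c_T^{-5/3})$. At large $N$, the quantity $\delta_B$ is dominated by the $R^4$ interaction of M-theory. The inequality \eqref{deltaB} is thus an AdS$_4$ counterpart, valid at finite $c_T$, of the positivity of the $R^4$ coefficient in flat space \cite{GPV}.

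Two problems remain. The first concerns the width of the islands. The one-loop results of \cite{ACR2} indicate that $d_J$ is of order $c_T^{-2}$ for $J\geq2$, so ABJM theory should sit near the lower end of our intervals. Proving this would need an input that separates heavy from light long multiplets, such as the integral constraint used in \cite{CDP}.

The second concerns the semishort multiplets in $S_2\times S_3$ and $S_3\times S_3$. Their crossed channels involve the products $\lambda_{22\mathcal O}\lambda_{33\mathcal O}$, or long multiplets in several R-symmetry irreps. The double discontinuity then has no definite sign, and we have not found a positive sum rule that dominates it.

\appendix

\section{Superconformal Ward identities}
\label{appWard}

We first check that each term of \eqref{Hlong} obeys \eqref{ward}. With $v=X^{1/2}u$, such a term is $x\bar x\int d^2v\,\Pi_\alpha\,g$. Here $W=X-vv^T$, the function $g$ depends only on $T=\tr W$ and $D=\det W$, and
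\es{Pi}{
\Pi_\alpha=\det(1-\alpha W)=(1-\alpha x)(1-\alpha\bar x)+\alpha v_1^2(1-\alpha\bar x)+\alpha v_2^2(1-\alpha x)\,.
}
The integral is analytic in the exponent $a$ of $\det W$ for $\re a>-1$. We may therefore take $a$ large and drop boundary terms. Set $\alpha=1/x$ and $\beta=1-\alpha\bar x$. Then
\es{Pi2}{
\Pi_\alpha=\alpha\beta v_1^2\,,\qquad\left(1+x\partial_x-\tfrac12\alpha\partial_\alpha\right)\Pi_\alpha=-\tfrac12\beta+\tfrac12\alpha(v_1^2-v_2^2)\,.
}
From $T=x+\bar x-v_1^2-v_2^2$ and $D=x\bar x-\bar xv_1^2-xv_2^2$ we get
\es{gid}{
v_1^2\,\partial_xg=-\tfrac12v_1\partial_{v_1}g-\frac{v_1v_2}{2(x-\bar x)}\left(v_2\partial_{v_1}-v_1\partial_{v_2}\right)g\,.
}
Integrating by parts and using $\beta=\alpha(x-\bar x)$,
\es{parts}{
\int d^2v\ \Pi_\alpha\,x\partial_xg=\int d^2v\left[\tfrac12\beta-\tfrac12\alpha(v_1^2-v_2^2)\right]g\,.
}
This cancels the second expression in \eqref{Pi2}, which proves \eqref{ward}.

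We now turn to uniqueness. Suppose that $\phi_0+\alpha\phi_1$ obeys the Ward identities in $x$ and $\bar x$. Suppose also that $\phi_0,\phi_1$ are double series with positive exponents, and that the exponents in $\phi_1$ exceed $\frac12$. We claim that $\phi_0=\phi_1=0$. The identities are $x^2\partial_x\phi_0+(x\partial_x-\frac12)\phi_1=0$ and its analog in $\bar x$. Eliminating $\phi_0$ gives
\es{elim}{
\bar x^2\partial_{\bar x}\left(x\partial_x-\tfrac12\right)\phi_1=x^2\partial_x\left(\bar x\partial_{\bar x}-\tfrac12\right)\phi_1\,.
}
If $x^q\chi(\bar x)$ is the leading term of $\phi_1$, then $(q-\frac12)\chi'=0$, so $\chi=0$. Hence $\phi_1=0$. Then $\phi_0$ is constant, and it vanishes because its exponents are positive.

Let $R$ be the difference between a long superblock and \eqref{Hlong}. Its exponents are at least $\nu/2>\frac12$. Its $\bar\alpha^2$ coefficient is linear in $\alpha$, so it vanishes by the claim. By symmetry $R$ is linear in $\alpha$, and a second application gives $R=0$.

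Finally, let $R$ be the difference between the superblock of $S_p$ and \eqref{HT}. Both are linear in $\alpha$ and in $\bar\alpha$, because $[00p0]$ is the highest irrep in the multiplet. The exponents in the $\alpha\bar\alpha$ coefficient of $R$ exceed $\frac12$, so the $\bar\alpha$ coefficient of $R$ vanishes. By symmetry $R$ is independent of $\alpha$, and again $R=0$.

\section{Lightcone and Regge limits}
\label{appRegge}

Here we prove statements (a)--(c) of Section~\ref{sum}. For related uses of the lightcone OPE beyond the first sheet, see \cite{HKT}. Write
\es{ws}{
x=\frac1{1+s'}\,,\qquad s'=\sinh^2\frac w2\,,\qquad\bar x=\frac1{1+s}\,,\qquad0<s\leq1\,.
}
Then $\rho=e^{-w}$ is the radial coordinate of \cite{PRER,HR}. The map $y=2\log\cosh\frac w2$ takes $\re w>0$ onto the cut plane in (a). In this appendix we remove the identity from $H_{00}$. We write $b=\min(1,\re w)$, and $C$ denotes constants that do not depend on $w$ or $s$.

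\paragraph{Unitarity bound.}
The direct channel OPE shows that $\cG$ is bounded for $0<z,\bar z\leq\frac12$. By \eqref{cross}, $|H_{ij}|\leq C/(ss')$ for real $s'\leq1$. Now take the coefficient of any $\mathfrak{so}(8)$ irrep in $\cH$ and multiply it by $(ss')^{-\kappa/2}$. By reflection positivity in the radial frame, the result is a series in $\rho,\bar\rho$ whose coefficients all have one sign. Its exponents are at least $(1+\kappa)/2$. It is thus analytic for $\re w>0$ and bounded in modulus by its value at $\re w$. This gives
\es{apriori}{
|H_{ij}|\leq\frac{C\,\Omega(w)}{s\,b^2}\,,\qquad\Omega(w)=|e^{-w/2}|\left(\frac{|1-e^{-w}|}{b}\right)^{\kappa}.
}

\paragraph{Improvement for $H_{11}$.}
The disk $|w-2|\leq1$ lies on the first sheet, where the direct channel OPE converges. The direct channel identity contributes only to $H_{22}$, and all other operators have twist at least one. Hence $H_{11}=O(s^{-1/2})$ on the disk.

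Fix a point $w_0$, with $b_0=\min(1,\re w_0)$, and consider $f(w)=s\,e^{w/2}(1-e^{-w})^{-\kappa}H_{11}$. On $\re w>b_0/2$ it is bounded by $M=Cb_0^{-2-\kappa}$, and on the disk it is bounded by $Ms^{1/2}$. We compare $\log|f/M|$ with the Green function $\log\left|\frac{w+2-b_0}{w-2}\right|$ of this half-plane. The maximum principle gives $|f(w_0)|\leq Ms^{\eta(w_0)}$, that is
\es{H11}{
|H_{11}|\leq\frac{C\,\Omega}{b^2}\,s^{\eta-1}\,,\qquad\eta(w)=\frac{\re w}{C(1+|w|^2)}\,.
}

\paragraph{The limit $s\to0$.}
The Ward identity in $\bar x$ is
\es{wards}{
\partial_s\left(H_{0j}+sH_{1j}+s^2H_{2j}\right)=\tfrac12H_{1j}+sH_{2j}\,,
}
and the same equation holds with $s'$ in place of $s$. For $j=1$, the right side is integrable at $s=0$ by \eqref{apriori} and \eqref{H11}, and $sH_{11}+s^2H_{21}\to0$. Hence $H_{01}=H_{10}$ converges locally uniformly as $s\to0$. The case $j=0$ then gives the same conclusion for $H_{00}$. For all $0\leq s\leq1$ we obtain
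\es{H10}{
|H_{10}|,\ |H_{00}|\leq\frac{C\,\Omega}{b^2\eta}\,.
}
This proves (a). At large $\re w$ the right side is $O(|w|e^{-\re w/2})$, which proves (b).

\paragraph{The points $y=\pm2\pi i$.}
Let $w=\pm2\pi i+\zeta$, so that $y\mp2\pi i\approx s'\approx\zeta^2/4$. The region in (c) lies in $|\arg\zeta|\leq\pi/3$. There $\Omega$ is bounded, while $b$ and $\eta$ are comparable to $|\zeta|$. Then \eqref{H10} gives $H_{10},H_{00}=O(|\zeta|^{-3})$, so $F_-=O(|\zeta|^{-1})=O(\epsilon^{-1/2})$.

For $F_+$ we use both Ward identities with $j=0$. Equation \eqref{apriori} gives $H_{20}=O(s^{-1}|\zeta|^{-2})$. Integrating in $s'$ along a ray from $|\zeta|=1$ at fixed $s$, we get $H_{00}=O(|\zeta|^{-1}+s^{-1})$. Integrating from $s$ to $0$ at fixed $\zeta$ changes $H_{00}$ by $O(s|\zeta|^{-3})$. The choice $s=|\zeta|^{3/2}$ shows that $H_{00}=O(|\zeta|^{-3/2})$ at $\bar x=1$. Thus $F_+=O(|\zeta|^{1/2})=O(\epsilon^{1/4})$, which proves (c).

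\section{Legendre integrals}
\label{appInt}

Define
\es{IJ}{
I_J(n)=2\int_0^1\frac{dx\,x^{n-1/2}}{1-x}\,Q_J(\xi)=2\int_1^\infty\frac{d\xi\,x^nQ_J(\xi)}{\sqrt{\xi^2-1}}\,.
}
Direct integration gives $I_0(n)=\psi'(n+\frac12)$ and $I_1(n)=2-2nI_0(n)$, where $\psi'$ is the trigamma function. For $J\geq1$, integrating the derivative of $\sqrt{\xi^2-1}\,x^nQ_J$ gives
\es{rec}{
(J+1)^2I_{J+1}(n)=J^2I_{J-1}(n)-2n(2J+1)I_J(n)\,.
}
The values \eqref{rvals} follow from $r_J=\frac9{32}\left[I_J(0)-2I_J(1)+I_J(2)\right]$. The inequality in \eqref{rJ} follows from $r_J<\frac9{32}I_J(0)$ and
\es{I0}{
I_J(0)=\frac\pi2\,\frac{\Gamma(\frac{J+1}2)^2}{\Gamma(\frac J2+1)^2}<\frac\pi J\,.
}

Expanding \eqref{tree} in $x$ gives the convergent series
\es{tseries}{
t_J=\frac{64p^2}{\pi^2}\sum_{n\geq0}\frac{(\frac12)_n}{n!}\,E_p\!\left[t^n\varphi_J(t)\sqrt{1-t}\,\right]I_J(n)\,,
}
in which each average is a ratio of beta functions. For $p=2$ we can instead set $x=\sin^2\theta$, which gives
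\es{ttheta}{
t_J=\frac{1024}{\pi^3}\int_0^{\pi/2}\frac{d\theta\ Q_J(1+2\tan^2\theta)}{\sin^3\theta\cos\theta}\times
\begin{cases}\sin\theta\cos\theta-\theta\cos2\theta&J\text{ even}\,,\\ \sin\theta\cos\theta-\theta&J\text{ odd}\,.\end{cases}
}
After integration by parts, the only non-elementary integral is $\int_0^{\pi/2}d\theta\,\frac{\theta\log\sin\theta}{\sin\theta\cos\theta}=-\frac{\pi^3}{24}$. The first values are
\es{tvals}{
t_0=\frac{128}{\pi^2}+\frac{128}3\,,\qquad t_1&=\frac{1152}{\pi^2}-128\,,\qquad t_2=\frac{2240}{\pi^2}-\frac{640}3\,,\\
t_3=\frac{48832}{9\pi^2}-\frac{1664}3\,,\qquad t_4&=\frac{72688}{9\pi^2}-\frac{2432}3\,.
}

\end{document}
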